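\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\fre}{{\mathfrak{e}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ca}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Shortest Paths in Solid Lemniscates]{Shortest Paths in Solid Lemniscates:\\ Power Growth in a Problem of Erd\H{o}s}
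\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lemniscates, shortest paths, Green's function, integral means}
\subjclass[2020]{30C10, 30C85, 30E10}

\begin{abstract}
Erd\H{o}s asked how long the shortest path in $\{|f|\le1\}$ from the origin to the unit circle can be when $f$ is monic of degree $n$ with zeros in the closed unit disk. We prove that the worst case lies between constant multiples of $n^{1/19}$ and $n^{0.48}$. The previous bounds had orders $\sqrt{\log n}$ and $n$.
\end{abstract}

\maketitle

\section{Introduction} \label{s1}

Let $f$ be a monic polynomial with zeros in the closure of the unit disk, $\bbD$:
\begin{equation}\label{1.1}
  f(z)=\prod_{j=1}^n (z-a_j), \qquad |a_j|\le 1.
\end{equation}
The origin belongs to the solid lemniscate $\{z\,|\,|f(z)|\le1\}$. We write $\ell(f)$ for the infimum of the lengths of the paths in this set that lead from $0$ to $\partial\bbD$, and put
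\begin{equation}\label{1.2}
  S(n)=\sup\{\ell(f)\,|\, f \text{ has the form \eqref{1.1}}\}.
\end{equation}

Erd\H{o}s asked for the size of $S(n)$; see \cite[Problem 4.22]{HL} and \cite{Bloom}. As reported there, Clunie and Netanyahu showed that a path always exists, and Erd\H{o}s guessed that $S(n)$ tends to infinity, though not too fast. Pendyala \cite{Pen} recently confirmed that it does tend to infinity by proving, for large $n$, that
\begin{equation}\label{1.3}
  c\sqrt{\log n}\le S(n)\le \pi n.
\end{equation}
These are the best bounds known to us, and they allow anything from logarithmic to linear growth. Our two theorems say that the growth is of power type, with a power below $1/2$.

\begin{theorem} \label{T1.1}
There is $c>0$ so that, for every $n$, some monic polynomial, $f$, of degree $n$ with all its zeros on $\partial\bbD$ obeys
\begin{equation}\label{1.4}
  \ell(f)\ge c\,n^{1/19}.
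\end{equation}
\end{theorem}

\begin{remarks}
1. So Erd\H{o}s' guess fails if ``not too fast'' is taken to mean a power of $\log n$, or even $n^{o(1)}$.

2. We force the path into a thin corridor along the von Koch curve. The lower bound in \eqref{1.3} also comes from a maze and polynomial approximation. What makes a power possible here is that we approximate on the whole corridor, walls and interior together, a function that grows exponentially along it. The degree then depends on how accessible the corridor is from the outside, and the exponentially small harmonic measure of its closed end, as seen through the corridor, enters only through its logarithm.
\end{remarks}

\begin{theorem} \label{T1.2}
There is $C<\infty$ so that, for every $n$,
\begin{equation}\label{1.5}
  S(n)\le C\,n^{0.48}.
\end{equation}
\end{theorem}

\begin{remarks}
1. We prove that $S(n)\le n^{2B/(2B+1)+o(1)}$, where $B$ is the Carleson--Jones exponent for the lengths of level curves of conformal maps. Hedenmalm--Shimorin \cite{HS} showed that $B\le0.46$. The value $B=1/4$ conjectured in \cite{CJ} would give $n^{1/3+o(1)}$.

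2. We do not find the exact exponent, nor do we prove that $\log S(n)/\log n$ converges.

3. Littlewood's problem on the mean spherical derivative of a polynomial has an answer of the same shape. There, Eremenko \cite{Er} found a power lower bound, Lewis--Wu \cite{LW} got below the power $1/2$, and Beliaev--Smirnov \cite{BS} related the exponent to lengths of Green's lines.
\end{remarks}

Two auxiliary steps use a device from Christiansen--Simon--Zinchenko \cite{CSZ}. They study a compact set, $\fre$, by trapping it in a solid lemniscate $\{|\Pi|\le\norm{\Pi}_\fre\}$, whose Green's function and capacity are explicit. (Here $\norm{\cdot}_\fre$ is the sup norm on $\fre$, and their $\Pi$ is a Chebyshev polynomial.) We use such traps twice: to turn a corridor into a polynomial, and to show that an arc on which a polynomial is very small is itself small. The real version of their method rests on the fact that a polynomial becomes a cosine in the Green's coordinates of the full preimage of an interval \cite[(2.6)]{CSZ}. Section \ref{s4} has a similar fact for a single arc of such a preimage. The cosine is then replaced by a trigonometric polynomial with one maximum per period, and this drives the upper bound.

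Both proofs begin by trading $f$ for a polynomial with no zeros in $\bbD$. The two devices involved are classical, and the first is also used in \cite{Pen}.

\begin{proposition} \label{P1.3}
\emph{(a)} If $f$ is given by \eqref{1.1}, then $q(z)=\prod_j(1-\bar a_jz)$ has $q(0)=1$, has no zeros in $\bbD$, and obeys $|f|\le|q|$ on $\overline\bbD$.

\emph{(b)} Let $q$ be a polynomial of degree at most $d$ with $q(0)=1$ and $|q-1|\le\frac12$ on $\overline\bbD$. For each $n>d$, there is a monic $f$ of degree $n$, with all its zeros on $\partial\bbD$, so that
\begin{equation}\label{1.6}
  |f(z)-q(z)|\le\tfrac32|z|^{n-d},\qquad z\in\overline\bbD.
\end{equation}
\end{proposition}

\begin{proof}
(a) holds because $|z-a|\le|1-\bar az|$ for $a,z\in\overline\bbD$.

(b) The polynomial $q^*(z)=z^d\,\overline{q(1/\bar z)}$ is monic of degree $d$. It has the same modulus as $q$ on $\partial\bbD$, so $|q^*|\le|q|$ on $\overline\bbD$ by the maximum principle. Thus $f=q+z^{n-d}q^*$ obeys \eqref{1.6} and has no zeros in $\bbD$. Since $f(z)=z^n\,\overline{f(1/\bar z)}$, it has none outside $\overline\bbD$ either.
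\end{proof}

Section \ref{s2} contains the two facts on lemniscates that we need, and Section \ref{s3} proves Theorem \ref{T1.1}. Section \ref{s4} introduces the trigonometric polynomial, which is used in Section \ref{s5} to prove Theorem \ref{T1.2}. Throughout, $D(z,r)$ is an open disk, and $c$ and $C$ are positive constants that may change from line to line. They are absolute, except for a dependence on $\beta$ in Section \ref{s5}. Standard results on conformal maps and potential theory can be found in \cite{GM,Pom,Ran}.

\section{Trapping Sets in Lemniscates} \label{s2}

Let $\ca(\fre)$ be the logarithmic capacity of $\fre$ and $G_\fre$ its Green's function with pole at infinity. If $\Pi$ is monic of degree $k$, then \cite[Theorem 3.2]{CSZ}
\begin{equation}\label{2.1}
  \ca\bigl(\{z\,|\,|\Pi(z)|\le\alpha\}\bigr)=\alpha^{1/k}.
\end{equation}
We also recall the Bernstein--Walsh inequality for polynomials,
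\begin{equation}\label{2.2}
  |Q(z)|\le\norm{Q}_\fre\exp\bigl(\deg(Q)\,G_\fre(z)\bigr),
\end{equation}
and two estimates that hold whenever $\fre$ is a continuum:
\begin{equation}\label{2.3}
  \diam\fre\le4\ca(\fre),\qquad G_\fre(z)\le C\sqrt{\dist(z,\fre)/\diam\fre}.
\end{equation}

For a set lying in one component of a solid lemniscate, only the zeros in that component matter:

\begin{proposition} \label{P2.1}
Let $P$ be a nonconstant polynomial and $\Omega$ a component of $\{|P|<\lambda\}$ that does not contain $\overline\bbD$. Let $k$ be the number of zeros of $P$ in $\Omega$, counted with multiplicity. Then every compact $\fre\subset\Omega\cap\overline\bbD$ obeys
\begin{equation}\label{2.4}
  \ca(\fre)\le96\,\bigl(\norm{P}_\fre/\lambda\bigr)^{1/k}.
\end{equation}
\end{proposition}

\begin{proof}
Call the zeros $z_1,\dots,z_k$ and fix $z\in\fre$. By the maximum principle, $\Omega$ is simply connected, so there is a conformal map, $\phi$, of $\bbD$ onto $\Omega$ with $\phi(0)=z$. The function $(P\circ\phi)/\lambda$ is a finite Blaschke product with zeros $w_j=\phi^{-1}(z_j)$. Hence $|P(z)|/\lambda=\prod_j|w_j|$.

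Since $\dist(z,\partial\Omega)\le2$, Koebe's theorems give $|\phi'(0)|\le8$ and $|z-z_j|\le8|w_j|/(1-|w_j|)^2$. Treating $|w_j|\le\frac12$ and $|w_j|>\frac12$ separately, we get $\min(1,|z-z_j|)\le32|w_j|$.

Let $z_j'=z_j$ if $|z_j|\le2$ and $z_j'=0$ otherwise. Then $|z-z_j'|\le3\min(1,|z-z_j|)$. So $\Pi(z)=\prod_j(z-z_j')$ traps $\fre$ in $\{|\Pi|\le96^k\norm{P}_\fre/\lambda\}$, and \eqref{2.1} applies.
\end{proof}

The second fact is Walsh's method of approximation by way of lemniscates \cite{Walsh}, combined with a quantitative form of Hilbert's lemniscate theorem (compare \cite{And}). We include a proof because the constant must not depend on the set.

\begin{proposition} \label{P2.2}
Let $\fre$ be a closed Jordan region, $0<\sigma\le\frac12$, and $M\ge1$. Suppose that $\Phi$ is analytic, with $|\Phi|\le M$, near $\{G_\fre\le\sigma\}$. Then there is a polynomial, $Q$, with
\begin{equation}\label{2.5}
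  \norm{\Phi-Q}_\fre\le\tfrac18,\qquad \deg Q\le C\sigma^{-1}\log(1/\sigma)\log(M/\sigma).
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi$ map $\{|w|>1\}$ conformally onto $\bbC\setminus\fre$ with $\chi(\infty)=\infty$. By the one-quarter theorem,
\begin{equation}\label{2.6}
  \frac{|\chi'(w)|}{|\chi(w)-z|}\le\frac4{|w|-1}\quad\text{if } z\notin\chi\bigl(D(w,|w|-1)\bigr).
\end{equation}
Let $F$ be the $m$th Faber polynomial, that is, the polynomial part of $(\chi^{-1})^m$ at infinity. The integral
\begin{equation*}
  \frac1{2\pi i}\oint_{|w|=1+1/m}\frac{w^m\chi'(w)}{\chi(w)-z}\,dw
\end{equation*}
equals $F(z)$ for $z\in\fre$ and equals $F(z)-\chi^{-1}(z)^m$ for $|\chi^{-1}(z)|\ge1+2/m$. In both cases, \eqref{2.6} bounds it by $16m$.

Pick $m\le C\sigma^{-1}\log(1/\sigma)$ with $e^{m\sigma}\ge48m$; in particular, $e^\sigma\ge1+2/m$. Then $\fre$ is trapped in $\{|F|\le16m\}$, while $|F|\ge32m$ on the curve $L=\{G_\fre=\sigma\}$. For $j\ge1$,
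\begin{equation*}
  Q(z)=\frac1{2\pi i}\oint_L\Bigl(1-\frac{F(z)^j}{F(\xi)^j}\Bigr)\frac{\Phi(\xi)}{\xi-z}\,d\xi
\end{equation*}
is a polynomial of degree less than $jm$. Cauchy's formula and \eqref{2.6} give $\norm{\Phi-Q}_\fre\le8M2^{-j}/\sigma$. Take the least $j$ for which this is at most $1/8$.
\end{proof}

\section{The Lower Bound} \label{s3}

This section is devoted to Theorem \ref{T1.1}. We first build the corridor, then a function whose real part is positive on its walls, and finally estimate the Green's function that governs the cost of approximation.

Let $a=\frac12+\frac i{2\sqrt3}$ and let $T$ be the closed triangle with vertices $0,1,a$. The similarities
\begin{equation}\label{3.1}
  \varphi_0(z)=a\bar z,\qquad\varphi_1(z)=a+\bar a\bar z
\end{equation}
generate the von Koch curve. For a word $\bu=u_1\dots u_m$ in the letters $0,1$, put $|\bu|=m$, $\varphi_\bu=\varphi_{u_1}\circ\dots\circ\varphi_{u_m}$, and $T_\bu=\varphi_\bu(T)$. Thus $T_0$ and $T_1$ are the two triangles left when the equilateral triangle with vertices $\frac13,\frac23,a$ is cut out of $T$. The maps $\varphi_{00},\varphi_{01},\varphi_{10},\varphi_{11}$ send $z$ to
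\begin{equation}\label{3.2}
  \frac z3,\qquad\frac{1+e^{i\pi/3}z}3,\qquad\frac{3a+e^{-i\pi/3}z}3,\qquad\frac{2+z}3,
\end{equation}
respectively, and $3a=1+e^{i\pi/3}$.

Fix a large integer $k$ and set
\begin{equation}\label{3.3}
  N=4^k,\qquad s=3^{-k}.
\end{equation}
List the triangles $T_\bu$ with $|\bu|=2k$ in lexicographic order as $T^{(1)},\dots,T^{(N)}$. The long side of $T^{(i)}$ is a segment $[v_{i-1},v_i]$ of length $s$, with $v_0=0$ and $v_N=1$.

We have $T_0\cap T_1=\{a\}$ and $a=\varphi_0(1)=\varphi_1(0)$, while $0\notin T_1$ and $1\notin T_0$. By induction, $T^{(i)}\cap T^{(i+1)}=\{v_i\}$ and all other pairs are disjoint. By \eqref{3.2}, all vertices lie in the lattice $\frac s3\bbZ[e^{i\pi/3}]$, so only finitely many local configurations occur, up to scale. Hence disjoint triangles are at distance at least $cs$ from each other, and the same holds for a point $v_i$ and a triangle not containing it.

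Let $\eta>0$ be a small absolute constant, to be restricted further in Lemma \ref{L3.3}, and define
\begin{equation}\label{3.4}
  U_i=D(v_{i-1},\eta s)\cup\operatorname{int}T^{(i)}\cup D(v_i,\eta s),\qquad U=\bigcup_{i=1}^NU_i.
\end{equation}
We take $\eta$ so small that the closed disks are disjoint, that each meets only the triangles containing its center, and that $\dist(U_i,U_j)\ge cs$ for $|i-j|\ge2$.

\begin{lemma} \label{L3.1}
\emph{(a)} $U$ is a simply connected domain.

\emph{(b)} Some path in $U$ from $0$ to $1$ has length at most $CNs$ and keeps a distance at least $cs$ from $\partial U$.

\emph{(c)} Every path in $U$ from $0$ to $\{|z|=\frac12\}$ has length at least $cNs$.
\end{lemma}

\begin{proof}
(a) $U$ is the union of a row of convex open sets, alternately disks and triangles, each of which meets only its neighbors.

(b) Join each $v_{i-1}$ to $v_i$ by two segments through the centroid of $T^{(i)}$.

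(c) For $i\le N/4$, we have $T^{(i)}\subset T/3$, so $U_i\subset D(0,\frac12)$. The path therefore ends in some $U_j$ with $j>N/4$. It cannot reach a $U_{i'}$ with $i'>i$ before it reaches $U_i$. So it visits $U_1,U_3,U_5,\dots$ in this order, and each of these roughly $N/8$ steps has length at least $cs$.
\end{proof}

\begin{lemma} \label{L3.2}
There are a closed Jordan region $\fre\subset U$ and an analytic function $\Phi$ on $U$ so that

\emph{(a)} $0\in\operatorname{int}\fre$, $1\in\fre$, and $\dist(\fre,\partial U)\ge cs$;

\emph{(b)} $\Phi(0)=0$ and $|\Phi|\le e^{CN}$ on $U$;

\emph{(c)} $\re\Phi\ge\frac12$ on $\partial\fre\cap\{|z|\le\frac12\}$.
\end{lemma}

\begin{proof}
We'll use the following form of Koebe's distortion theorem. If two points of $U$ are at bounded hyperbolic distance, then their distances to $\partial U$ are comparable, and their Euclidean distance is at most a constant times either one.

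Let $g$ map $U$ conformally onto the right half-plane with $g(0)=1$ and $g(1)=R>1$. Then $\log R$ is the hyperbolic distance from $0$ to $1$, so $R\le e^{CN}$ by Lemma \ref{L3.1}(b). As $\dist(1,\partial U)\le\eta s$, we also have $R\ge4$ for large $k$. Define
\begin{equation}\label{3.5}
  \fre=g^{-1}\bigl(\{w\,|\,\tfrac12\le|w|\le R,\ |\arg w|\le\tfrac\pi3\}\bigr).
\end{equation}

(a) Only the distance bound needs proof. Each point of $\fre$ is at bounded hyperbolic distance from a point $z=g^{-1}(t)$ with $1\le t\le R$. So it suffices to show that $\delta=\dist(z,\partial U)$ is at least $cs$.

Choose an interval $[t',2t']\subset[1,R]$ containing $t$. The curves $g^{-1}(\{|w|=r\})$ with $t'\le r\le2t'$ form a family of modulus $\pi^{-1}\log2$. Each passes within $C\delta$ of $z$. Each also meets the path of Lemma \ref{L3.1}(b), since $|g|$ goes from $1$ to $R$ along that path, and so contains a point at distance at least $cs-\delta$ from $z$. The curves crossing a round annulus with ratio of radii $A$ have modulus $2\pi/\log A$. Hence $(cs-\delta)/(C\delta)$ is bounded above, which is what we wanted.

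(b) Define $\tilde g$ and $\Phi$ by
\begin{equation}\label{3.6}
  \frac1{\tilde g}=\frac1g+\frac1{3R},\qquad\Phi=\tilde g(0)^2-\tilde g^2.
\end{equation}
Since $\re(1/g)>0$, we have $|\tilde g|\le\min(|g|,3R)$, and (b) follows.

(c) The part of $\partial\fre$ where $|g|=R$ is at bounded hyperbolic distance from $1$. It thus lies in $D(1,Cs)$ and misses $\{|z|\le\frac12\}$. Where $|g|=\frac12$, we have $|\tilde g^2|\le\frac14$. On the rest of $\partial\fre$, $1/g=\rho e^{\pm i\pi/3}$ with $\rho\ge1/R$, so
\begin{equation*}
  0<\re(1/\tilde g)\le\tfrac56\rho<\tfrac{\sqrt3}2\rho=|\im(1/\tilde g)|
\end{equation*}
and $\re\tilde g^2<0$. Since $\tilde g(0)\ge\frac{12}{13}$ and $(\frac{12}{13})^2-\frac14>\frac12$, we get (c).
\end{proof}

\begin{lemma} \label{L3.3}
If $\eta$ is small enough, then $G_\fre\ge c\,47^{-k}$ on $\bbC\setminus U$.
\end{lemma}

\begin{proof}
Erect a closed equilateral triangle outward on each side of $T$. The centers of these triangles are $\bar a$, $\varphi_0(\bar a)$, and $\varphi_1(\bar a)$. Let $O$ be the interior of their union with $T$.

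The set $\varphi_0(O)$ is built in the same way on $T_0$. Its equilateral triangles are the one already erected on $[0,a]$, the one below $[0,\frac13]$, and the one that was cut out of $T$. So $\varphi_0(O)\subset O\setminus T_1$ and, symmetrically, $\varphi_1(O)\subset O\setminus T_0$. Looking at the first letter where two words differ, we find that
\begin{equation}\label{3.7}
  \varphi_\bu(O)\cap T_\bv=\emptyset\quad\text{if }|\bu|=|\bv|\text{ and }\bu\ne\bv.
\end{equation}

Consider the three open sectors of angle $\pi/3$ and radius $2/3$ with vertices at $0$, $1$, and $a$, whose axes pass through $\bar a$. The first two lie in the equilateral triangle below $[0,1]$, and the third lies in the union of that triangle with the one cut out of $T$. All three are contained in $O\setminus(T_0\cup T_1)$. The point $\bar a$ is at distance $1/\sqrt3$ from each vertex. By \eqref{3.2}, each of the points $\varphi_{ij}(\bar a)$, $i,j\in\{0,1\}$, is on the axis of one of the sectors, at distance $1/(3\sqrt3)$ from its vertex.

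The sector $\{|z|<\frac23,\ |\arg z|<\frac\pi6\}$ is mapped onto the right half-plane by $t^{-1}-t$, where $t=(3z/2)^3$. Our two points on the axis correspond to $t_1=3\sqrt3/8$ and $t_2=t_1/27$. By Harnack's inequality in the half-plane, the ratio of the values of a positive harmonic function at these points is at most
\begin{equation}\label{3.8}
  \frac{t_2^{-1}-t_2}{t_1^{-1}-t_1}<\frac{27}{1-t_1^2}=\frac{27\cdot64}{37}<47.
\end{equation}
By continuity, the constant $47$ still works for slightly smaller sectors that are compactly contained in the original ones. Fix such sectors.

By \eqref{3.7}, their images under $\varphi_\bu$, for $|\bu|\le2k-1$, are at distance at least $c\,3^{-|\bu|/2}\ge cs$ from every $T^{(i)}$, with $c$ independent of $\eta$. For small $\eta$, these images miss $U$, so $G_\fre$ is positive and harmonic on them. Thus
\begin{equation*}
  G_\fre(\varphi_{\bu ij}(\bar a))\ge\tfrac1{47}\,G_\fre(\varphi_\bu(\bar a)),\qquad|\bu|\le2k-1.
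\end{equation*}
For $|\bu|\le1$, we have $G_\fre(\varphi_\bu(\bar a))\ge c$, because $\fre$ lies in a fixed compact convex neighborhood of $T$ that omits these three points. Therefore
\begin{equation}\label{3.9}
  G_\fre(\varphi_\bu(\bar a))\ge c\,47^{-k}\quad\text{if }|\bu|\in\{2k,2k+1\}.
\end{equation}

Now let $z\in\partial U$. We join $z$ to one of the points in \eqref{3.9} by a path in $\bbC\setminus U$ of length at most $Cs$. If $z$ is on one of the circles $\partial D(v_i,\eta s)$, follow that circle until it first meets a triangle. We are then on a side of some $T^{(i)}$ and outside all the disks. Follow that side to its midpoint, and then go straight to the center of the equilateral triangle erected outward on it. If $T^{(i)}=T_\bu$, this last segment is a compact subset of $\varphi_\bu(O)$ of fixed shape, so it misses $U$ for small $\eta$ by \eqref{3.7}.

By Lemma \ref{L3.2}(a), the path stays at distance at least $cs$ from $\fre$. Harnack's inequality and \eqref{3.9} give $G_\fre(z)\ge c\,47^{-k}$. The minimum principle extends this from $\partial U$ to $\bbC\setminus U$.
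\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.1}]
Since $\ell(f)\ge1$ always holds, we may suppose that $n$ is large. Let $k$ be the largest integer with $200^k\le n$.

By Lemmas \ref{L3.2} and \ref{L3.3}, Proposition \ref{P2.2} applies with $\sigma=c\,47^{-k}$ and $M=e^{CN}$. It gives a polynomial, $Q$, of degree at most $d$, where $d$ is an integer with $N\le d\le Ck\,188^k$. Subtracting $Q(0)$, we arrange that
\begin{equation}\label{3.10}
  Q(0)=0,\qquad\re Q\ge\tfrac14\ \text{ on }W=\partial\fre\cap\{|z|\le\tfrac12\}.
\end{equation}
We have $\norm{Q}_\fre\le e^{CN}$ and $0,1\in\fre$. So \eqref{2.2} and \eqref{2.3} give $|Q|\le e^{C_1d}$ on $\overline\bbD$, with $C_1$ absolute.

Put $\eps=\frac12e^{-C_1d}$ and $q=1+\eps Q$, and let $f$ be given by Proposition \ref{P1.3}(b). Since $d/n\to0$ as $n\to\infty$, we get, for large $n$,
\begin{equation*}
  \re f\ge1+\tfrac14\eps-\tfrac32\,2^{d-n}>1\quad\text{on }W.
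\end{equation*}
Hence a path in $\{|f|\le1\}$ that starts at $0$ stays in $\fre\subset U$ until it reaches $\{|z|=\frac12\}$. By Lemma \ref{L3.1}(c), $\ell(f)\ge c(4/3)^k$. As $(4/3)^{19}>200$, this implies \eqref{1.4}.
\end{proof}

\section{Unfolding an Arc} \label{s4}

Here and in the next section, $n$ is large and $q$ is a nonconstant polynomial of degree $d\le n$ with $q(0)=1$ and no zeros in $\bbD$. We seek a short path in $\{|q|\le1\}$. There is an obvious candidate, an arc on which $q$ is real, and our path will be a smoothed version of it. In this section, we set up coordinates adapted to that arc.

Let $P=1-q$. By path lifting for polynomials, there is a continuous $\gamma\colon[0,1]\to\bbC$ with $\gamma(0)=0$ and $P(\gamma(t))=t$. It is one-one, and $|\gamma(1)|\ge1$ since $q(\gamma(1))=0$. Let $\Gamma$ be the part of $\gamma$ from $0$ to its first point, $b$, on $\partial\bbD$.

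Let $\psi$ map $\bbD$ conformally onto $(\bbC\cup\{\infty\})\setminus\Gamma$ with $\psi(0)=\infty$. Since $\Gamma$ is a Jordan arc, $\psi$ extends continuously to $\partial\bbD$. Each end of $\Gamma$ has one preimage, and the two arcs between these preimages are mapped homeomorphically onto $\Gamma$. Normalize so that $\psi(1)=0$, and write $\psi(e^{i\tau})=b$ with $0<\tau<2\pi$. Replacing $q(z)$ by $\overline{q(\bar z)}$ changes $\tau$ to $2\pi-\tau$, so we may suppose that $\tau\le\pi$. For $\zeta=x+iy$ in the closure of the upper half-plane, $\bbC_+$, define
\begin{equation}\label{4.1}
  \Psi(\zeta)=\psi(e^{i\zeta}),\qquad p(\zeta)=P(\Psi(\zeta)).
\end{equation}

\begin{lemma} \label{L4.1}
\emph{(a)} $p$ extends to $\bbC$ as a real trigonometric polynomial of degree $d$. It obeys $p(0)=0$ and $p(\tau)\le1$, and it is strictly increasing on $[0,\tau]$ and strictly decreasing on $[\tau,2\pi]$.

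\emph{(b)} $|\Psi(x+iy)|\le e^y$ for $y\ge0$.

\emph{(c)} $|\Psi(\tau+iy)|\ge1$ for $y\ge0$.
\end{lemma}

\begin{proof}
(a) $P\circ\psi$ is real on $\partial\bbD$, and its only pole in $\bbD$ is one of order $d$ at $0$. By reflection, it is a Laurent polynomial. The monotonicity comes from $P(\gamma(t))=t$.

(b) We have $G_\Gamma(\Psi(x+iy))=y$, and $G_\Gamma(z)\ge\log|z|$ because $\Gamma\subset\overline\bbD$.

(c) If $\rho_\Gamma$ is the equilibrium measure of $\Gamma$ and $|z|>1$, then
\begin{equation*}
  |z|\frac{\partial G_\Gamma}{\partial|z|}(z)=\int\re\frac z{z-\xi}\,d\rho_\Gamma(\xi)>0.
\end{equation*}
The curves $y\mapsto\Psi(x+iy)$ are ascending gradient lines of $G_\Gamma$. So once such a curve is outside $\overline\bbD$, it stays outside. Apply this to the curves through $(1+\eps)b$. As $\eps\downarrow0$, these points have preimages tending to $\tau$, and (c) follows by continuity.
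\end{proof}

A priori, $\Gamma$ could wind around its initial part and make it nearly invisible from infinity. The next lemma limits this effect.

\begin{lemma} \label{L4.2}
There is $\delta_0\ge\exp(-C\log^2n)$ with $2\delta_0<\tau$ so that $|\Psi(x)|\le1/n$ for $0\le x\le2\delta_0$.
\end{lemma}

\begin{proof}
Let $\nu(r)$ be the number of zeros of $p$ in $\{|\zeta|\le r\}$ and $M(r)$ the maximum of $|p|$ there. For $0<r\le1$, we have $1\le\nu(r)\le2n$. So there is an integer $i$ with $1\le i\le1+\log_2(2n)$ such that
\begin{equation}\label{4.2}
  \nu(R)\le2\nu(r),\quad\text{where }R=n^{-10i}\text{ and }r=n^{-10}R.
\end{equation}
Put $\lambda=M(n^{-3}R)$. In the disk of radius $n^{-3}R$, divide $p$ by the Blaschke product formed from its zeros in $\{|\zeta|\le r\}$. This gives
\begin{equation}\label{4.3}
  M(r)\le(2n^{-7})^{\nu(r)}\lambda\le n^{-3\nu(R)}\lambda.
\end{equation}

We claim that
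\begin{equation}\label{4.4}
  \text{no path from $0$ to $\{|\zeta|=R\}$ lies in }\{|p|\le\lambda\}.
\end{equation}
If one does, stop it when it first reaches $|\zeta|=R$. Its image under $w=e^{i\zeta}$ is a continuum through $1$ of diameter at least $R/2$. On this continuum, $w^dp$, which is a polynomial in $w$ of degree $2d$, is bounded by $e^{nR}\lambda\le2\lambda$. By \eqref{2.2} and \eqref{2.3}, $M(n^{-2}R)\le C\lambda$. Since $p(0)=0$, the Schwarz lemma then gives $\lambda\le C\lambda/n$, which is false for large $n$.

Applied to the segment $[0,R]$, \eqref{4.4} shows that $\lambda<p(\tau)=P(b)$. So the component, $\Omega$, of $\{|P|<\lambda\}$ containing $0$ omits $b$. Let $k$ be the number of zeros of $P$ in $\Omega$. We next show that $k\le\nu(R)$.

For small $\eps>0$, the equation $P=-\eps$ has $k$ distinct solutions in $\Omega$, none of them on $\Gamma$. Join one of them to $0$ within $\Omega$, stop at the first point of $\Gamma$, and lift this path by $\Psi$. Since $\psi$ is at most two-to-one on $\partial\bbD$, the lift converges to a real point $x_*$. We have $p(x_*)<\lambda$, and by periodicity we can take $x_*\in(\tau-2\pi,\tau)$. By Lemma \ref{L4.1}(a), $p<\lambda$ on the segment from $x_*$ to $0$. So \eqref{4.4} forces the whole lift to lie in $\{|\zeta|<R\}$. In this way, we get $k$ distinct solutions of $p=-\eps$ in that disk. Letting $\eps\downarrow0$, we see that $k\le\nu(R)$.

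The arc $\Gamma'=\Psi([0,r])$ contains $0$ and has $\norm{P}_{\Gamma'}\le M(r)<\lambda$, so it lies in $\Omega\cap\overline\bbD$. By Proposition \ref{P2.1}, \eqref{2.3}, and \eqref{4.3},
\begin{equation*}
  \diam\Gamma'\le384\,n^{-3\nu(R)/k}\le384\,n^{-3}\le1/n.
\end{equation*}
As $|\Psi(\tau)|=1$, this also shows that $r<\tau$. Take $\delta_0=r/2$.
\end{proof}

The logarithmic derivative of a trigonometric polynomial obeys a weak $L^1$ bound. Because $p$ is monotone on each of two arcs, we can upgrade this to a weak $L^2$ bound, in the following form.

\begin{proposition} \label{P4.3}
There are a harmonic function, $u$, and a zero-free analytic function, $h$, on $\bbC_+$ so that

\emph{(a)} $|p|\le e^u$ on $\bbC_+$, and $u$ extends continuously to the interval $(0,2\pi)$, where $e^u=p$;

\emph{(b)} $|\nabla u(x+iy)|^2\le10\,|h(x+iy)|/x$ for $0<x\le3\pi/2$;

\emph{(c)} $\bigl|\nabla\log|h(x+iy)|\bigr|\le1/y$;

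\emph{(d)} for all $y,\lambda>0$, the set of $x\in[0,2\pi]$ with $|h(x+iy)|\ge\lambda$ has measure at most $Cn^2/\lambda$.
\end{proposition}

\begin{proof}
Write $w=e^{i\zeta}$. By the Fej\'er--Riesz theorem,
\begin{equation*}
  p(\zeta)=A\prod_{j=1}^d(w_j-w)(\bar w_j-w^{-1})
\end{equation*}
with $A>0$ and $|w_j|\ge1$. Define
\begin{equation}\label{4.5}
  e^{u(\zeta)}=A\prod_{j=1}^d\frac{|w_j-w|^2}{|w|},\qquad H(w)=\sum_{j=1}^d\frac{w_j+w}{w_j-w}.
\end{equation}
Then (a) holds, since $|1-\bar w_jw|\le|w_j-w|$ for $|w|\le1$, with equality for $|w|=1$, and since $p>0$ on $(0,2\pi)$. Differentiation gives $u_x-iu_y=-iH(w)$. In particular, $|\nabla u|=|H|$, and $\im H(e^{ix})=p'(x)/p(x)$ on $(0,2\pi)$.

We have $\re H>0$ on $\bbD$ and $H(0)=d$. So $\arg H$ is a bounded harmonic function on $\bbD$. By Lemma \ref{L4.1}(a), apart from finitely many points, its boundary values lie in $[0,\frac\pi2]$ for $0<x<\tau$ and in $[-\frac\pi2,0]$ for $\tau<x<2\pi$. The M\"obius map
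\begin{equation*}
  L(w)=-ie^{-i\tau/2}\,\frac{e^{i\tau}-w}{1-w}
\end{equation*}
takes $\bbD$ onto the right half-plane, and its argument equals $\frac\pi2$ on the first of these arcs and $-\frac\pi2$ on the second. By the maximum principle, $|2\arg H-\arg L|\le\frac\pi2$ on $\bbD$. Thus $H^2/L$ is zero-free, has nonnegative real part, and has modulus $d^2$ at $w=0$. Let
\begin{equation}\label{4.6}
  h(\zeta)=H(w)^2/L(w).
\end{equation}

Now (c) is the Schwarz--Pick inequality, and (d) is Kolmogorov's weak type inequality for functions of positive real part. For (b), note that $|L(w)|\le2/|1-w|$, and that $|1-w|\ge x/5$ when $0<x\le3\pi/2$.
\end{proof}

\section{The Upper Bound} \label{s5}

We call $\beta\in(0,1)$ \emph{admissible} if there is $C_\beta$ so that every univalent $g\colon\bbD\to\bbD$ obeys
\begin{equation}\label{5.1}
  \int_0^{2\pi}|g'(re^{i\theta})|\,d\theta\le C_\beta(1-r)^{-\beta},\qquad0<r<1.
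\end{equation}
The area formula and the Schwarz inequality show that $\beta=\frac12$ is admissible, and Clunie--Pommerenke \cite{CP} were the first to get below this value. Carleson--Jones \cite{CJ} (see also \cite{Mak}) identified the infimum, $B$, of the admissible exponents with the value at $1$ of the universal integral means spectrum of bounded univalent functions. The estimate of that value by Hedenmalm--Shimorin is the one deep result that we quote:

\begin{theorem}[\cite{CJ,HS}] \label{T5.1}
$B\le0.46$; that is, every $\beta\in(0.46,1)$ is admissible.
\end{theorem}

Theorem \ref{T1.2} will follow from this and

\begin{theorem} \label{T5.2}
Let $\beta$ be admissible and $n\ge2$. Let $q$ be a polynomial of degree at most $n$ with $q(0)=1$ and no zeros in $\bbD$. Then $0$ can be joined to $\partial\bbD$ within $\{|q|\le1\}\cap\overline\bbD$ by a path of length at most
\begin{equation}\label{5.2}
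  C\,n^{2\beta/(2\beta+1)}\log^2n.
\end{equation}
\end{theorem}

\begin{remark}
With $\beta=\frac12$, this gives $S(n)\le C\sqrt n\log^2n$ without any appeal to Theorem \ref{T5.1}.
\end{remark}

We may suppose that $q$ is nonconstant and $n$ is large, so the results of Section \ref{s4} are available. Most of the path will be the image under $\Psi$ of a graph over $[0,\tau]$.

Let $\eps>0$ be a small absolute constant. By Proposition \ref{P4.3}(c), the function
\begin{equation*}
  \Theta(x,y)=\log\frac{y^2|h(x+iy)|}{\eps x},\qquad x,y>0,
\end{equation*}
obeys $\Theta_y\ge1/y$ and $|\Theta_x|\le1/y+1/x$. So $\Theta(x,\cdot)$ has a unique zero, $y_*(x)$, which is smooth in $x$ with $|y_*'|\le1+y_*/x$. Define
\begin{equation}\label{5.3}
  Y(x)=\min\bigl(y_*(x),x/8\bigr),\qquad0<x\le\tau.
\end{equation}
Then $Y$ is positive and Lipschitz with $|Y'|\le\frac98$ a.e., and
\begin{equation}\label{5.4}
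  Y(x)^2\,|h(x+iY(x))|\le\eps x,\quad\text{with equality if }Y(x)<x/8.
\end{equation}

\begin{lemma} \label{L5.3}
If $\eps$ is small enough, then $|q(\Psi(x+iy))|\le1$ for $0<x\le\tau$ and $0\le y\le Y(x)$.
\end{lemma}

\begin{proof}
Fix $x$ and write $Y=Y(x)$. Consider the rectangle of points $s+it$ with $|s-x|\le3Y$ and $0<t\le3Y$. There, $\frac58x\le s\le\frac{11}8x<\frac{3\pi}2$. Integrating Proposition \ref{P4.3}(c), first horizontally at height $Y$ and then vertically, we get
\begin{equation*}
  |h(s+it)|\le C\,\frac Yt\,|h(x+iY)|.
\end{equation*}
By Proposition \ref{P4.3}(b) and \eqref{5.4}, $|\nabla u(s+it)|\le C\sqrt{\eps/(tY)}$. This is integrable down to $t=0$, so the oscillation of $u$ on the rectangle is at most $C\sqrt\eps$. Choose $\eps$ to make this at most $\log2$.

By Proposition \ref{P4.3}(a) and $p(\bar\zeta)=\overline{p(\zeta)}$, we now have $|p|\le2p(x)$ on $D(x,3Y)$. The Schwarz lemma gives $|p(\zeta)-p(x)|\le p(x)$ for $|\zeta-x|\le Y$. Since $0\le p(x)\le1$, for such $\zeta$,
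\begin{equation*}
  |1-p(\zeta)|\le(1-p(x))+p(x)=1.
\end{equation*}
Finally, $q\circ\Psi=1-p$.
\end{proof}

\begin{lemma} \label{L5.4}
Let $0<\delta\le\tau$ and $X=[\delta,2\delta]\cap(0,\tau]$. Then
\begin{equation}\label{5.5}
  \int_X|\Psi'(x+iY(x))|\,dx\le C\,n^{2\beta/(2\beta+1)}.
\end{equation}
\end{lemma}

\begin{proof}
We sort the points of $X$ by the height of the graph. For $j\ge2$, let $y_j=2^{-j}\delta$ and
\begin{equation*}
  X_j=\{x\in X\,|\,\tfrac12y_j<Y(x)\le y_j\},\qquad R_j=(\tfrac34\delta,\tfrac94\delta)\times(0,2y_j).
\end{equation*}
The $X_j$ partition $X$, because $Y\le\delta/4$ on $X$. For $x\in X_j$, the disk $D(x+iY(x),Y(x))$ lies in $R_j$. The submean value inequality on these disks and Fubini's theorem give
\begin{equation}\label{5.6}
  \int_{X_j}|\Psi'(x+iY(x))|^m\,dx\le\frac C{y_j}\iint_{R_j}|\Psi'|^m\,dA,\qquad m=1,2.
\end{equation}
Let $I_j$ be the left side for $m=1$. We bound it in two ways.

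Let $V=D(\frac32\delta,\delta)\cap\bbC_+$. Since $\delta\le\pi$, $\Psi$ is univalent on $V$, and it is bounded there by $e^\pi$ (Lemma \ref{L4.1}(b)). Let $\kappa\colon V\to\bbD$ be the rescaled version of a fixed conformal map of a half-disk onto $\bbD$. It extends analytically across the open diameter, and $R_j\subset D(\frac32\delta,0.91\delta)$. So on $R_j$, $|\kappa'|$ is comparable to $1/\delta$ and $1-|\kappa|\le C2^{-j}$. Applying \eqref{5.1} to $e^{-\pi}\Psi\circ\kappa^{-1}$ and integrating in $r$, we find that $\iint_{R_j}|\Psi'|\,dA\le C\delta\,2^{-j(1-\beta)}$. Hence
\begin{equation}\label{5.7}
  I_j\le C\,2^{j\beta}.
\end{equation}

Next, let $j\ge4$ and $x\in X_j$. Then $Y(x)<x/8$, so equality holds in \eqref{5.4}. With Proposition \ref{P4.3}(c), this gives $|h(x+iy_j)|\ge\eps\delta/(2y_j^2)$. By Proposition \ref{P4.3}(d), $X_j$ has measure at most $Cn^2y_j^2/\delta$. For $m=2$, the double integral in \eqref{5.6} is the area of $\Psi(R_j)$, which is bounded. The Schwarz inequality thus yields
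\begin{equation}\label{5.8}
  I_j\le C\Bigl(\frac{n^2y_j^2}\delta\cdot\frac1{y_j}\Bigr)^{1/2}=C\,n\,2^{-j/2}.
\end{equation}

Use \eqref{5.7} when $j\le3$ or $2^j\le n^{2/(2\beta+1)}$, and \eqref{5.8} otherwise. Summing the two geometric series gives \eqref{5.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5.2}]
Let $\delta_0$ be as in Lemma \ref{L4.2}. The image under $\Psi$ of the square $(\delta_0,2\delta_0)\times(0,\delta_0)$ has bounded area. By the Schwarz inequality, there is $x_0\in(\delta_0,2\delta_0)$ with
\begin{equation}\label{5.9}
  \int_0^{\delta_0}|\Psi'(x_0+iy)|\,dy\le C.
\end{equation}
Consider the image under $\Psi$ of the path that runs along $\bbR$ from $0$ to $x_0$, then vertically to $x_0+iY(x_0)$, and then along the graph of $Y$ to $\tau+iY(\tau)$. It starts at $0$, and by Lemma \ref{L5.3} it lies in $\{|q|\le1\}$. By Lemma \ref{L4.1}(c), it ends outside $\bbD$.

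Its first piece lies in $\{|z|\le1/n\}$ and on the algebraic curve $\{\im P=0\}$, which meets almost every line in at most $n$ points. By Crofton's formula, this piece has length at most $\pi$. The second piece has bounded length by \eqref{5.9}. For the third, cover $[\delta_0,\tau]$ by at most $C\log^2n$ intervals $[\delta,2\delta]$ and use Lemma \ref{L5.4} and $|Y'|\le\frac98$. The total length is thus bounded by \eqref{5.2}. It remains only to stop the path when it first meets $\partial\bbD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
By Proposition \ref{P1.3}(a), $S(n)$ is bounded by \eqref{5.2} for every admissible $\beta$ and every $n\ge2$. The same bound with $n=2$ covers $S(1)$. By Theorem \ref{T5.1}, we can take $\beta=0.461$, for which $2\beta/(2\beta+1)=922/1922<0.48$.
\end{proof}

The two proofs also bound the length of escape routes in the sets where a harmonic polynomial has one sign.

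\begin{corollary} \label{C5.5}
Let $v$ be a real harmonic polynomial of degree at most $n$ with $v(0)=0$. Then some path in $\{v\le0\}$ from $0$ to $\partial\bbD$ has length at most $Cn^{0.48}$. For each $n$, there is such a $v$ for which every such path has length at least $cn^{1/19}$.
\end{corollary}

\begin{proof}
Write $v=\re Q$ with $Q(0)=0$. For small $\eps>0$, Theorem \ref{T5.2} applies to $q=1+\eps Q$, and $|q|\le1$ implies $v\le0$. For the lower bound, take the polynomial $Q$ in \eqref{3.10} and use Lemma \ref{L3.1}(c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} V.~V.~Andrievskii, \emph{On the approximation of a continuum by lemniscates}, J. Approx. Theory \textbf{105} (2000), 292--304.

\bibitem{BS} D.~Beliaev and S.~Smirnov, \emph{On Littlewood's constants}, Bull. London Math. Soc. \textbf{37} (2005), 719--726.

\bibitem{Bloom} T.~F.~Bloom, \emph{Erd\H{o}s Problems, Problem 1120}, \texttt{www.erdosproblems.com/1120}.

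\bibitem{CJ} L.~Carleson and P.~W.~Jones, \emph{On coefficient problems for univalent functions and conformal dimension}, Duke Math. J. \textbf{66} (1992), 169--206.

\bibitem{CSZ} J.~S.~Christiansen, B.~Simon, and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, III. Sets saturating Szeg\H{o}, Schiefermayr, and Totik--Widom bounds}, Oper. Theory Adv. Appl. \textbf{276} (2020), 231--246.

\bibitem{CP} J.~Clunie and Ch.~Pommerenke, \emph{On the coefficients of univalent functions}, Michigan Math. J. \textbf{14} (1967), 71--78.

\bibitem{Er} A.~E.~Eremenko, \emph{Lower estimate in Littlewood's conjecture on the mean spherical derivative of a polynomial and iteration theory}, Proc. Amer. Math. Soc. \textbf{112} (1991), 713--715.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic Measure}, Cambridge University Press, Cambridge, 2005.

\bibitem{HL} W.~K.~Hayman and E.~F.~Lingham, \emph{Research Problems in Function Theory}, Problem Books in Mathematics, Springer, Cham, 2019.

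\bibitem{HS} H.~Hedenmalm and S.~Shimorin, \emph{Weighted Bergman spaces and the integral means spectrum of conformal mappings}, Duke Math. J. \textbf{127} (2005), 341--393.

\bibitem{LW} J.~L.~Lewis and J.-M.~Wu, \emph{On conjectures of Arakelyan and Littlewood}, J. Analyse Math. \textbf{50} (1988), 259--283.

\bibitem{Mak} N.~G.~Makarov, \emph{Fine structure of harmonic measure}, St. Petersburg Math. J. \textbf{10} (1999), 217--268.

\bibitem{Pen} V.~S.~Pendyala, \emph{Shortest paths in polynomial lemniscate sublevel sets and a problem of Erd\H{o}s}, preprint, 2026, arXiv:2606.19178.

\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Ran} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Walsh} J.~L.~Walsh, \emph{Interpolation and Approximation by Rational Functions in the Complex Domain}, 5th ed., American Mathematical Society, Providence, RI, 1969.

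\end{thebibliography}

\end{document}
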